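\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\emb}{\mathrm{emb}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ot}{\otimes}
\newcommand{\ket}[1]{|#1\rangle}

\title{Commuting Vertex Operators for the\\ Rigged Configuration Bijection\\[3mm]
\large --- A Formula without Nesting for All Nonexceptional Types ---}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Sakamoto proved that the Kerov--Kirillov--Reshetikhin bijection for
symmetric tensors of type $A$ is a nested composition of vertex operators,
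with energy functions and a normal ordering at each level.
We remove the nesting, the energy functions and the normal ordering.
For every nonexceptional affine type and every tensor product of
Kirillov--Reshetikhin crystals, the path is created from the vacuum by one
explicit operator for each string of the rigged configuration.
These operators use only combinatorial $R$ matrices.
The strings may be taken in any order, provided that strings of equal node
and length are sorted by rigging. We prove that this proviso is necessary
for every choice of vertex operators.
We also express the whole bijection, including its extension to nonhighest
paths, as a single crystal isomorphism applied to an explicit word.
\end{abstract}

\section{Introduction}
The subject of this paper is the map which turns a rigged configuration
into a path, and its description by crystal theory.
Rigged configurations come from the Bethe ansatz. Paths are elements of
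tensor products of Kirillov--Reshetikhin (KR) crystals $B^{r,s}$.
A bijection $\phi$ from rigged configurations to highest paths was found by
Kerov, Kirillov and Reshetikhin (KKR) \cite{KKR,KR} for the crystals
$B^{1,s}$ of type $A$. It was extended to all KR crystals in \cite{KSS} for
type $A$, in \cite{OSSS} for type $D$, and in \cite{OSS} for the other
nonexceptional types. In each case it is defined by an algorithm that
removes boxes step by step.

A crystal theoretic formula for the KKR bijection was announced by Kuniba,
Okado, Sakamoto, Takagi and Yamada \cite{KOSTY} and proved by Sakamoto
\cite{Sa}. For type $A^{(1)}_n$ and factors $B^{1,s}$ it reads
\begin{equation}\label{eq:nested}
\phi(x)=\Phi^{(1)}C^{(1)}\,\Phi^{(2)}C^{(2)}\cdots\Phi^{(n)}C^{(n)}(p^{(n)}),
\end{equation}
where $p^{(n)}$ is a trivial path.
The map $C^{(a)}$ attaches modes to the factors of a path by summing energy
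functions, and then selects a normal ordered form among their permutations.
The map $\Phi^{(a)}$ carries the resulting word through a vacuum by
combinatorial $R$ matrices.
The order of the levels is fixed, and the word used at one level is known
only after the preceding levels have been evaluated.

Formula (\ref{eq:nested}) led to the tau function formula of \cite{KSY},
for the same crystals. The map $\phi^{-1}$ was described by energy functions
for all KR crystals of type $A$ in \cite{Sa2}. Soliton scattering in other
types was studied through rigged configurations in \cite{LS}.
Nested analogues of (\ref{eq:nested}) for the factors $B^{1,s}$ of the other
nonexceptional types were conjectured in \cite{KOSTY}.
We do not treat those conjectures. Our aim is to dispense with the nested
structure altogether.

\medskip
Here is an outline of the results. They hold for all nonexceptional types
and arbitrary factors $B^{r,s}$.
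A rigged configuration is a collection of strings $\sigma=(a,\ell,J)$, each
with a node $a$, a length $\ell$ and a rigging $J$.
For each pair $(a,\ell)$ we define two operators $\tau_{a,\ell}$ and
$\psi_{a,\ell}$ by combinatorial $R$ matrices, one for each term on the
right of the $Q$-system
$Q_{a,\ell}^2=Q_{a,\ell-1}Q_{a,\ell+1}+\prod Q_{b,j}$.
On highest paths, operators belonging to different pairs commute.
Our main formula (Theorem \ref{th:main}) is
\begin{equation}\label{eq:intro}
[\phi(\{\sigma_1,\dots,\sigma_N\})]=\Psi_{\sigma_1}\cdots\Psi_{\sigma_N}\ket0,
\qquad
\Psi_{(a,\ell,J)}=\tau_{a,\ell}^{J}\,\psi_{a,\ell}\,\tau_{a,\ell}^{-J}.
\end{equation}
The bracket means that paths are taken up to combinatorial $R$ matrices and
trailing vacuum factors.
Each operator depends on its own string only.
The order is arbitrary, except that riggings must weakly increase from left
to right among strings with the same node and length.
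If the strings are grouped by node, the partial products reproduce the
intermediate paths of (\ref{eq:nested}). Thus (\ref{eq:intro}) splits each
$\Phi^{(a)}C^{(a)}$ into one factor per string and allows the levels to be
permuted or interleaved.
A second formula (Theorem \ref{th:single}) replaces the $n$ successive vertex
diagrams of (\ref{eq:nested}) by a single diagram, whose input is read off
directly from the strings. It also covers nonhighest paths.
To our knowledge both formulae are new already in the setting of \cite{Sa}.

The algebraic Bethe ansatz, and its version without nesting in \cite{GLS},
suggest asking for creation operators with no ordering condition at all.
We prove that they do not exist among the operators built from carriers and
their inverses. In fact the orders allowed in (\ref{eq:intro}) are exactly
those for which a formula of this kind is possible (Theorem \ref{th:order}).

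The proofs rest on the invariance of $\phi$ under combinatorial $R$ matrices
\cite{KSS,OSSS,OSS} and on a product rule for $\phi$
(Theorem \ref{th:product}).
The product rule is known for the factors $B^{1,s}$ of type $A$
\cite[Appendix C]{KSY}, and we prove it in general.
The idea of enlarging the path by vacuum factors and then reordering is taken
from \cite{Sa}. The linear action of vacuum carriers on riggings goes back to
\cite{KOSTY}. The exceptional types are not covered.

\medskip
The paper is arranged as follows.
Section \ref{sec:prelim} recalls the bijection.
In Section \ref{sec:results} we define the vertex operators and state the
results. In Section \ref{sec:string} we deduce the two formulae from the
product rule. Section \ref{sec:nested} contains the comparison with
(\ref{eq:nested}) and a description of the inverse map.
Section \ref{sec:order} shows that the ordering condition is necessary.
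The product rule is proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Rigged configurations}
We fix one of the affine types
\[
A^{(1)}_n,\quad B^{(1)}_n,\quad C^{(1)}_n,\quad D^{(1)}_n,\quad
A^{(2)}_{2n-1},\quad A^{(2)}_{2n},\quad D^{(2)}_{n+1},
\]
with Kac's labelling of the Dynkin diagram.
A \emph{node} is an element of $\{1,\dots,n\}$.
Let $\alpha_a$, $\alpha_a^\vee$ and $\varpi_a$ be the simple roots, simple
coroots and fundamental weights of the classical subalgebra.
Put $K_{ab}=\langle\alpha_a^\vee,\alpha_b\rangle$, except that in type
$A^{(2)}_{2n}$ the last column of this matrix is divided by $2$.
The matrix $K$ is invertible.
Put $\gamma_a=2$ for $a<n$ in type $B^{(1)}_n$ and for $a=n$ in type
$C^{(1)}_n$, and $\gamma_a=1$ otherwise.
A \emph{shape} is a tensor product
\[
B=B^{r_1,s_1}\ot\cdots\ot B^{r_L,s_L}\qquad(L\ge0)
\]
of KR crystals.

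\begin{definition}
A \emph{string} is a triple $(a,\ell,J)$ consisting of a node $a$, a length
$\ell\in\mathbb Z_{>0}$ and a rigging $J\in\mathbb Z$.
The \emph{vacancy numbers} of a finite multiset $x$ of strings, with respect
to the shape $B$, are
\begin{equation}\label{eq:vac}
P^{(a)}_j(x)=\sum_{k:\,r_k=a}\min(j,s_k)
-\sum_{(b,\ell,J)\in x}\frac{K_{ab}}{\gamma_b}\min(\gamma_aj,\gamma_b\ell).
\end{equation}
We call $x$ a \emph{rigged configuration} of shape $B$, and write
$x\in\RC(B)$, if $0\le J\le P^{(a)}_\ell(x)$ for every $(a,\ell,J)\in x$.
A string with $J=P^{(a)}_\ell(x)$ is \emph{singular}.
\end{definition}

Unions of multisets are always taken with multiplicity.
The following fact is standard.

\begin{lemma}\label{lem:nonneg}
If $x\in\RC(B)$, then $P^{(a)}_j(x)\ge0$ for all $a$ and $j$.
\end{lemma}
\begin{proof}
As a function of $j$, (\ref{eq:vac}) is a nondecreasing concave function minus
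$K_{aa}\sum\min(j,\ell)$, where the sum is over the strings at node $a$.
It is nonnegative at $j=0$ and at the lengths of these strings.
It is concave between two consecutive such points and nondecreasing beyond the
last one.
\end{proof}

\subsection{The rigged configuration bijection}\label{sec:bij}
A \emph{path} is an element of a shape. It is \emph{highest} if it is killed by
$e_1,\dots,e_n$. We use Kashiwara's convention for tensor products, which is
opposite to that of \cite{OSSS,OSS}. Thus $p\ot p'$ is highest if and only if
$p$ is highest and $\varepsilon_a(p')\le\varphi_a(p)$ for all nodes $a$.

\begin{theorem}[\cite{KSS,OSSS,OSS}]\label{th:bij}
The procedure recalled below is well defined, and each of its operations takes
rigged configurations to rigged configurations.
It gives a bijection $\phi$ from $\RC(B)$ onto the set of highest paths in $B$,
and
\begin{equation}\label{eq:wt}
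\langle\alpha_a^\vee,\wt\,\phi(x)\rangle=P^{(a)}_j(x)\qquad(j\gg0).
\end{equation}
\end{theorem}

\noindent\textbf{Types $A^{(1)}_n$ and $D^{(1)}_n$.}
One removes the factors of $B$ from right to left.
The operation to be applied depends on the rightmost factor $B^{r,s}$.
\begin{enumerate}
\item[(I)] If $s\ge2$, replace the factor by $B^{r,s-1}\ot B^{r,1}$ and keep
all strings.
\item[(II)] If $s=1$, $r\ge2$ and $r$ is not a spin node, replace the factor by
$B^{r-1,1}\ot B^{1,1}$. Add a singular string of length $1$ at each of the
nodes $1,\dots,r-1$.
\item[(III)] If the factor is $B^{1,1}$, start with its highest letter $b_0=1$
and with $j_0=1$. Given $b_k$ and $j_k$, consider the singular strings
$(a,j,J)$ not yet selected for which $f_ab_k\ne0$ and $j\ge j_k$.
If there is one, select a shortest one and put $b_{k+1}=f_ab_k$, $j_{k+1}=j$.
If there is none, output the letter $b_k$ and stop.
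Then delete the factor and shorten each selected string by one, discarding
strings of length $0$. The shortened strings are made singular, and all other
riggings are kept. The result is denoted by $\delta(x)$.
\item[(IV)] If the factor is $B^{n,1}$ in type $D^{(1)}_n$, double all widths
$s_k$, all lengths and all riggings.
Replace the last factor $B^{n,2}$ by $B^{n-1,1}\ot B^{n,1}\ot B^{1,1}$, add
singular strings of length $1$ at the nodes $1,\dots,n-1$, and apply (III).
Replace $B^{n-1,1}\ot B^{n,1}$ by $B^{n-2,1}\ot B^{1,1}$, add singular strings
of length $1$ at the nodes $1,\dots,n-2$, and remove these two factors by (II)
and (III). Finally undo the doubling.
For $B^{n-1,1}$ interchange the nodes $n-1$ and $n$. (See also \cite{Sch}.)
\end{enumerate}
Ties in (III) may be broken arbitrarily. Indeed, singular strings with the same
node and length are equal, and in type $D$ a tie between the nodes $n-1$ and
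$n$ leads to the selection of both strings.
The letters output during the removal of a factor $B^{r,s}$ fill a rectangular
tableau, which encodes the corresponding factor of $\phi(x)$.

\medskip
\noindent\textbf{The other types.}
These are foldings of an ambient type, which is $D^{(1)}_{n+1}$ for
$B^{(1)}_n$ and $A^{(2)}_{2n-1}$, and $A^{(1)}_{2n-1}$ otherwise.
Each $B^{r,s}$ has an injection $\emb$ into an ambient shape, and $\emb$ is
applied to paths factor by factor.
Let $\kappa_a=\gamma_a$, except that $\kappa_n=2$ in type $A^{(2)}_{2n}$.
On rigged configurations, $\emb$ replaces $(a,\ell,J)$ by the strings
$(\hat a,\gamma_a\ell,\kappa_aJ)$, one for each ambient node $\hat a$ lying over
$a$. One has
\begin{equation}\label{eq:emb}
P^{(\hat a)}_{\gamma_aj}(\emb\,x)=\kappa_aP^{(a)}_j(x),
\qquad
\emb\circ\phi=\hat\phi\circ\emb,
\end{equation}
where $\hat\phi$ is the ambient bijection.
The second identity determines $\phi$ \cite{OSS}.

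\section{Vertex operators and the bijection}\label{sec:results}
\subsection{Combinatorial $R$ matrices and states}
Let $u_{r,s}\in B^{r,s}$ be the element of weight $s\varpi_r$, and let
$u_{r,0}$ be the empty path.
The \emph{vacuum} of $B$ is $u_B=u_{r_1,s_1}\ot\cdots\ot u_{r_L,s_L}$.
It is the only element of $B$ of its weight, so $\phi(\emptyset)=u_B$.
If $B'$ is obtained by permuting the factors of $B$, there is a unique
isomorphism of affine crystals $B\to B'$, and it is a composite of
combinatorial $R$ matrices (see \cite[Section 2.2]{OSS}).
We write $p\simeq p'$ if it sends $p$ to $p'$.
In particular $u_B\simeq u_{B'}$.

\begin{theorem}[\cite{KSS,OSSS,OSS}]\label{th:R}
If $B'$ is a permutation of $B$, then the two paths assigned by $\phi$ to an
element of $\RC(B)=\RC(B')$ are related by $\simeq$.
\end{theorem}

\begin{definition}
Two paths $p,p'$, of any shapes, represent the same \emph{state} if
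$p\ot t\simeq p'\ot t'$ for some vacua $t,t'$.
We write $[p]$ for the state of $p$ and $\ket0$ for the state of a vacuum.
\end{definition}

This is an equivalence relation, since $t\ot t'\simeq t'\ot t$ for vacua.
If one representative of a state is highest, then all are, and we call the
state highest.

\begin{lemma}\label{lem:cancel}
If $w,w'$ have the same shape and $[w\ot p]=[w'\ot p']$, then $w=w'$ and
$[p]=[p']$. In particular, a state has at most one representative of each shape.
\end{lemma}
\begin{proof}
Let $w\ot p\ot t\simeq w'\ot p'\ot t'$. The shapes of $p\ot t$ and $p'\ot t'$
are permutations of each other. By uniqueness, the isomorphism is the identity
on the shape of $w$ tensored with the isomorphism between these two shapes.
\end{proof}

\begin{definition}
For a path $w$ put $X_w[p]=[w\ot p]$.
This map is injective by Lemma \ref{lem:cancel}, so it has an inverse $X_w^{-1}$
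defined on its image.
A \emph{vertex operator} is a finite composite of maps $X_w^{\pm1}$.
It is defined on a state when each successive step is.
\end{definition}

These maps are computed by combinatorial $R$ matrices alone.
If $w\ot p\simeq p'\ot t$ with $t$ a vacuum, then $X_w[p]=[p']$, so $w$ acts as
a carrier passing through $p$. The time evolutions of the box-ball systems are
of this form, and the map $\Phi^{(1)}$ of \cite{Sa} applies such an operator
to $\ket0$.
To evaluate $X_w^{-1}[p]$, append to $p$ the vacuum with the shape of $w$ and
move these factors to the left, obtaining $w'\ot p'$.
By Lemma \ref{lem:cancel}, the result is defined if and only if $w'=w$, and it
is then $[p']$.

\subsection{Statement of the main results}
For a node $a$ and a length $\ell$ put
\[
z_{a,\ell}=u_{a,\ell}\ot f_a^{\ell}u_{a,\ell}\ \in B^{a,\ell}\ot B^{a,\ell}.
\]
There is one exception. In type $A^{(2)}_{2n}$ we let $z_{n,\ell}$ be the
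highest element of weight $\ell\varpi_{n-1}$ in the single factor $B^{n,\ell}$,
where $\varpi_0=0$. For a node $b$ adjacent to $a$ put
\[
g^b_{a,\ell}=
\begin{cases}
u_{b,\ell}^{\ot(-K_{ba})}&(\gamma_a=\gamma_b),\\
u_{b,2\ell}&(\gamma_a>\gamma_b),\\
u_{b,\lfloor\ell/2\rfloor}\ot u_{b,\lceil\ell/2\rceil}&(\gamma_a<\gamma_b).
\end{cases}
\]
For the other nodes $b$ let $g^b_{a,\ell}$ be empty, and put
$g_{a,\ell}=\bigotimes_bg^b_{a,\ell}$.

\begin{definition}
For $J\ge0$ we define the vertex operators
\begin{gather*}
\tau_{a,\ell}=X^{-1}_{u_{a,\ell-1}\ot u_{a,\ell+1}}\,X_{u_{a,\ell}\ot u_{a,\ell}},
\qquad
\psi_{a,\ell}=X^{-1}_{g_{a,\ell}}\,X_{z_{a,\ell}},\\
\Psi_{(a,\ell,J)}=\tau_{a,\ell}^{J}\,\psi_{a,\ell}\,\tau_{a,\ell}^{-J}.
\end{gather*}
\end{definition}

The shapes inserted by $\tau_{a,\ell}$ and $\psi_{a,\ell}$ correspond to the
left side of the $Q$-system \cite{HKOTY,HKOTT}, and the shapes removed
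correspond to the two terms on its right side.
(For $\psi_{n,\ell}$ in type $A^{(2)}_{2n}$ a common factor has been cancelled.)

\begin{theorem}\label{th:main}
(1) The operators $\tau_{a,\ell}$ and $\psi_{a,\ell}$ are defined on all highest
states and take them to highest states. On these states, operators with
different indices $(a,\ell)$ commute.

(2) Let $B$ be any shape and $x\in\RC(B)$. List the strings of $x$ as
$\sigma_1,\dots,\sigma_N$ in any order in which strings with the same node and
length have weakly increasing riggings. Then the state
\[
\Psi_{\sigma_1}\Psi_{\sigma_2}\cdots\Psi_{\sigma_N}\ket0
\]
is defined, and $\phi(x)$ is its unique representative in $B$.
\end{theorem}

The next formula needs no inverse operators, and we state it for all paths.
For a highest path $p$, let $\rc(p)$ be the multiset $\phi^{-1}(p)$ and let
$P^{(a)}_j(p)$ be its vacancy numbers.
For a vacuum $h$ and a multiset $x$ of strings, let $x\pm h$ be obtained by
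changing each $(a,\ell,J)\in x$ to $(a,\ell,J\pm P^{(a)}_\ell(h))$.
For an arbitrary path $p$, choose a vacuum $h$ so large that $h\ot p$ is
highest, and put
\begin{equation}\label{eq:ext}
\rc(p)=\rc(h\ot p)-h .
\end{equation}
This is the device of \cite[Section 7]{KSY}. The riggings may now be negative.
We check in Lemma \ref{lem:rc} that the choice of $h$ is immaterial.

\begin{theorem}\label{th:single}
Let $p\in B$ be any path and $x=\rc(p)$.
Choose an integer $k\ge0$ such that all riggings of $x$ are at least $-k$, and
choose any enumeration $a_1,\dots,a_n$ of the nodes.
For each node $a$, list its strings as $(a,\ell_1,J_1),\dots,(a,\ell_m,J_m)$
with $J_1\le\dots\le J_m$, and put
\[
c_a=u_{a,1}^{\ot(J_1+k)}\ot z_{a,\ell_1}\ot u_{a,1}^{\ot(J_2-J_1)}\ot
z_{a,\ell_2}\ot\cdots\ot u_{a,1}^{\ot(J_m-J_{m-1})}\ot z_{a,\ell_m},
\]
which is empty if $m=0$. Put
\[
c=c_{a_1}\ot\cdots\ot c_{a_n},\qquad
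h=\Bigl(\bigotimes_{a}u_{a,1}^{\ot k}\Bigr)\ot
\bigotimes_{(a,\ell,J)\in x}\ \bigotimes_{b\text{ after }a}g^b_{a,\ell},
\]
where ``after'' refers to the enumeration. Then
\begin{equation}\label{eq:single}
c\ot(h\ot u_B)\ \simeq\ (h\ot p)\ot t,
\end{equation}
where $t$ is the vacuum with the shape of $c$.
\end{theorem}

For $x\in\RC(B)$ one may take $k=0$, and (\ref{eq:single}) computes $p=\phi(x)$.
Our last theorem says that the ordering condition in Theorem \ref{th:main} is
the best possible.

\begin{theorem}\label{th:order}
Let $\prec$ be a total order on the set of all strings with nonnegative rigging.
The following are equivalent.
\begin{enumerate}
\item[(a)] There are vertex operators $F_\sigma$ such that
$[\phi(x)]=F_{\sigma_1}\cdots F_{\sigma_N}\ket0$ for every shape $B$ and every
$x=\{\sigma_1\preceq\dots\preceq\sigma_N\}\in\RC(B)$.
\item[(b)] $(a,\ell,J)\prec(a,\ell,J+1)$ for all $a$, $\ell$ and $J\ge0$.
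\end{enumerate}
In particular, no family of vertex operators creates the strings in every order.
\end{theorem}

\begin{example}
We take the running example of \cite{Sa}. The type is $A^{(1)}_2$, and
\[
B=B^{1,1}\ot B^{1,1}\ot B^{1,2}\ot B^{1,1},\qquad
x=\{(2,1,0),(1,1,0),(1,2,0)\}.
\]
Write $\bar\imath\in B^{2,1}$ for the column which omits the letter $i$.
With $k=0$ and the nodes enumerated as $2,1$ we get
\[
c=(\bar3\ot\bar2)\ot(1\ot2)\ot(11\ot22),\qquad h=1 .
\]
We carry the factors of $c$ through $h\ot u_B$, beginning with the rightmost.
Each line shows the path after one carrier has passed.
\[
\begin{array}{c|c|cccc|c}
\text{carrier in}&1&1&1&11&1&\text{carrier out}\\ \hline
22&2&2&1&11&1&11\\
11&1&1&2&12&1&11\\
2&2&1&1&22&1&1\\
1&1&2&1&12&2&1\\
\bar2&1&3&1&12&2&\bar3\\
\bar3&1&1&2&13&2&\bar3
\end{array}
\]
The last line gives $\phi(x)=1\ot2\ot13\ot2$, in agreement with \cite{Sa}.
In terms of Theorem \ref{th:main}, the path after four carriers represents
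$\psi_{1,1}\psi_{1,2}\ket0$. The last two carriers, followed by the deletion of
the first letter, apply $\psi_{2,1}=X_1^{-1}X_{\bar3\ot\bar2}$.
\end{example}

\section{String operators from the bijection}\label{sec:string}
For $x\in\RC(B)$ and $y\in\RC(B')$ define
\[
x*y=x\cup\{(a,\ell,J+P^{(a)}_\ell(x))\mid(a,\ell,J)\in y\}.
\]
With respect to the shape $B\ot B'$, formula (\ref{eq:vac}) gives
\begin{equation}\label{eq:add}
P^{(a)}_j(x*y)=P^{(a)}_j(x)+P^{(a)}_j(y).
\end{equation}
Hence $x*y\in\RC(B\ot B')$ by Lemma \ref{lem:nonneg}.

\begin{theorem}\label{th:product}
For all shapes $B,B'$ we have $\phi(x*y)=\phi(x)\ot\phi(y)$.
\end{theorem}

The proof is postponed to Section \ref{sec:proof} and uses only
Section \ref{sec:prelim} and (\ref{eq:add}).

\begin{lemma}\label{lem:rc}
(1) Formula (\ref{eq:ext}) does not depend on $h$, and
$\rc(h\ot p\ot t)=\rc(p)+h$ for all paths $p$ and vacua $h,t$.

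(2) We have $[p]=[p']$ if and only if $\rc(p)=\rc(p')$.

(3) The map $\rc$ is a bijection from the highest states to the finite multisets
of strings with nonnegative riggings.
\end{lemma}
\begin{proof}
(1) For highest $p$ the displayed identity is a case of
Theorem \ref{th:product}. Suppose that $h\ot p$ and $h'\ot p$ are both highest.
Since $h'\ot h\ot p\simeq h\ot h'\ot p$, Theorem \ref{th:R} gives
$\rc(h\ot p)+h'=\rc(h'\ot p)+h$. So (\ref{eq:ext}) is independent of $h$.
For general $p$ the identity follows from
$h'\ot h\ot p\ot t\simeq h\ot(h'\ot p)\ot t$, with $h'\ot p$ highest.

(2) By Theorem \ref{th:R} and (1), $\rc$ is constant on each state.
Conversely, let $p\in B$ and $p'\in B'$ satisfy $\rc(p)=\rc(p')$.
Choose a vacuum $h$ such that $h\ot p$ and $h\ot p'$ are highest.
Then $h\ot p\ot u_{B'}$ and $h\ot p'\ot u_B$ have the same rigged configuration,
and their shapes differ by a permutation.
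They are related by $\simeq$ by Theorem \ref{th:R}, and
Lemma \ref{lem:cancel} gives $[p]=[p']$.

(3) Injectivity is contained in (2). Any such multiset belongs to
$\RC((B^{1,1}\ot\cdots\ot B^{n,1})^{\ot M})$ for large $M$.
\end{proof}

We write $\ket x$ for the highest state corresponding to $x$ under (3).

\begin{lemma}\label{lem:z}
The path $z_{a,\ell}$ is highest and $\rc(z_{a,\ell})=\{(a,\ell,0)\}$. Moreover
\[
P^{(b)}_j(z_{a,\ell})=P^{(b)}_j(g_{a,\ell})=P^{(b)}_j(g^b_{a,\ell})
\]
for all $b$ and $j$. These numbers vanish for $b=a$.
\end{lemma}
\begin{proof}
We have $\varepsilon_a(f_a^\ell u_{a,\ell})=\ell=\varphi_a(u_{a,\ell})$.
For $b\ne a$ we have $e_bf_a^\ell u_{a,\ell}=0$, because every weight of
$B^{a,\ell}$ is $\ell\varpi_a$ minus a nonnegative linear combination of simple
roots. So $z_{a,\ell}$ is highest. In the exceptional case this holds by
definition.

In all cases the shape of $z_{a,\ell}$ is $(B^{a,\ell})^{\ot K_{aa}}$, and
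$\langle\alpha_b^\vee,\wt\,z_{a,\ell}\rangle=\ell K_{aa}\delta_{ab}-\ell K_{ba}$.
By (\ref{eq:wt}) and the invertibility of $K$, a rigged configuration with this
shape and weight has all its strings at node $a$, and their total length is
$\ell$. If there are $m$ strings, then $P^{(a)}_1=K_{aa}(1-m)$, so $m=1$ by
Lemma \ref{lem:nonneg}. Then $P^{(a)}_j=0$ for all $j$, and the rigging is $0$.
(This count also shows that the element $z_{n,\ell}$ of type $A^{(2)}_{2n}$
exists and is unique.)

For $b\neq a$ we get
$P^{(b)}_j(z_{a,\ell})=-K_{ba}\gamma_a^{-1}\min(\gamma_bj,\gamma_a\ell)$,
which is zero unless $b$ is adjacent to $a$. Let $b$ be adjacent to $a$.
If $\gamma_a=\gamma_b$, the value is $-K_{ba}\min(j,\ell)$.
If $\gamma_a>\gamma_b$, then $K_{ba}=-2$ and the value is $\min(j,2\ell)$.
If $\gamma_a<\gamma_b$, then $K_{ba}=-1$ and the value is
\[
\min(2j,\ell)=\min(j,\lfloor\ell/2\rfloor)+\min(j,\lceil\ell/2\rceil).
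\]
In each case this is $P^{(b)}_j(g^b_{a,\ell})$.
\end{proof}

\begin{proposition}\label{prop:action}
Let $x$ be a finite multiset of strings with nonnegative riggings. Let $x'$ be
obtained by adding $1$ to the rigging of every string with node $a$ and
length $\ell$. Then
\[
\tau_{a,\ell}\ket x=\ket{x'},\qquad
\psi_{a,\ell}\ket x=\ket{x\cup\{(a,\ell,0)\}}.
\]
\end{proposition}
\begin{proof}
Since $2\min(j,\ell)-\min(j,\ell-1)-\min(j,\ell+1)=\delta_{j\ell}$, we have
\[
x+(u_{a,\ell}\ot u_{a,\ell})=x'+(u_{a,\ell-1}\ot u_{a,\ell+1}).
\]
By Lemma \ref{lem:rc} this means
$X_{u_{a,\ell}\ot u_{a,\ell}}\ket x=X_{u_{a,\ell-1}\ot u_{a,\ell+1}}\ket{x'}$,
which is the first formula.

By Theorem \ref{th:product} and Lemma \ref{lem:z}, the state
$X_{z_{a,\ell}}\ket x$ corresponds to
\[
\{(a,\ell,0)\}\cup(x+g_{a,\ell})=(x\cup\{(a,\ell,0)\})+g_{a,\ell}.
\]
The equality holds because $P^{(a)}_\ell(g_{a,\ell})=0$.
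The right side corresponds to $X_{g_{a,\ell}}\ket{x\cup\{(a,\ell,0)\}}$, and the
second formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Part (1) follows from Proposition \ref{prop:action}, since operators with
different indices act on disjoint sets of strings.

Let $\sigma=(a,\ell,J)$ with $J\ge0$. Let $y$ have nonnegative riggings, and
suppose that its strings with node $a$ and length $\ell$ have riggings at least
$J$. By Proposition \ref{prop:action}, $\tau_{a,\ell}^{-J}$ is defined on
$\ket y$ and lowers these riggings by $J$. The operator $\psi_{a,\ell}$ then adds
$(a,\ell,0)$, and $\tau_{a,\ell}^J$ raises the new and old riggings by $J$. Thus
\begin{equation}\label{eq:create}
\Psi_\sigma\ket y=\ket{y\cup\{\sigma\}}.
\end{equation}
The ordering condition allows us to apply (\ref{eq:create}) to
$\sigma_N,\dots,\sigma_1$ in turn. The result is $\ket x=[\phi(x)]$.
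The representative in $B$ is unique by Lemma \ref{lem:cancel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:single}]
The word $c$ is a tensor product of highest pieces $u_{a,1}$ and $z_{a,\ell}$.
By Theorem \ref{th:product} and Lemma \ref{lem:z}, $\rc(c)$ has one string for
each piece $z_{a,\ell_i}$. Its node is $a$, its length is $\ell_i$, and its
rigging is the sum of the numbers $P^{(a)}_{\ell_i}$ of all pieces to the left.

The pieces $u_{a,1}$ contribute $J_i+k$ in total.
The pieces $u_{b,1}$ with $b\ne a$ and the pieces $z_{a,\ell}$ contribute
nothing. Each piece $z_{b,\ell}$ with $b$ before $a$ contributes
$P^{(a)}_{\ell_i}(g^a_{b,\ell})$.
The sum is $J_i+P^{(a)}_{\ell_i}(h)$. Hence
\[
\rc(c)=x+h=\rc(h\ot p).
\]
By Lemma \ref{lem:rc}, the two sides of (\ref{eq:single}) represent the same
state. Permute the left side into the shape of the right side.
By Lemma \ref{lem:cancel} the result is the right side.
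\end{proof}

\section{The nested formula and the inverse map}\label{sec:nested}
We first compare Theorem \ref{th:main} with (\ref{eq:nested}).
Take type $A^{(1)}_n$, $B=\bigotimes_kB^{1,s_k}$ and $x\in\RC(B)$.
Let $\mu^{(0)}=(s_k)$, and let $\mu^{(a)}$ be the list of lengths at node $a$.
The strings at the nodes greater than $a$ form a rigged configuration $x_{>a}$
of rank $n-a$, whose shape consists of rows of lengths $\mu^{(a)}$.
Let $p^{(a)}$ be its path, written with the letters $a+1,\dots,n+1$.
The theorem of \cite{Sa} states that $p^{(a-1)}=\Phi^{(a)}C^{(a)}(p^{(a)})$.

For $a<n$, place $a$ rows filled with $1,2,\dots,a$ on top of each factor of
$p^{(a)}$. This gives a path in $\bigotimes_iB^{a+1,\mu^{(a)}_i}$, whose state we
denote by $\xi_a$. Put $\xi_n=\ket0$.

\begin{proposition}
Let $V_a$ be the product of the $\Psi_\sigma$ over the strings of $x$ at node
$a$, ordered as in Theorem \ref{th:main}. Then $\xi_{a-1}=V_a\,\xi_a$.
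Thus $V_a$ performs the step $\Phi^{(a)}C^{(a)}$ of (\ref{eq:nested}).
\end{proposition}
\begin{proof}
By (\ref{eq:create}) it suffices to show that $\xi_a=\ket{x_{>a}}$ for $a<n$.
Regard $x_{>a}$ as a rigged configuration of rank $n$ with shape
$\bigotimes_iB^{a+1,\mu^{(a)}_i}$. Its vacancy numbers at the nodes greater than
$a$ are the same as in rank $n-a$.

When a column $B^{a+1,1}$ is removed, (II) adds singular strings of length $1$ at
the nodes $1,\dots,a$ without changing any vacancy number.
Operation (III) selects them and reaches the letter $a+1$ with $j_a=1$.
From there it proceeds exactly as in rank $n-a$.
Afterwards there are again no strings at the nodes $1,\dots,a$.
Hence the rest of the column gives the letters $a,a-1,\dots,1$ and leaves the
other strings untouched. Repeating this for all columns gives $p^{(a)}$ with the
$a$ additional rows.
\end{proof}

We return to arbitrary types and shapes.
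The same operators recover the rigged configuration from the path.

\begin{corollary}
Fix $(a,\ell)$ and write $\tau,\psi$ for $\tau_{a,\ell},\psi_{a,\ell}$.
For every highest state $\xi$, exactly one of $\tau^{-1}\xi$ and $\psi^{-1}\xi$
is defined and highest.
Start from a highest state $[p]$, and remove $\tau$ or $\psi$ in this way until a
state fixed by $\tau$ is reached. Written from left to right, the removed letters
form the word
\[
\tau^{J_1}\,\psi\,\tau^{J_2-J_1}\,\psi\cdots\tau^{J_m-J_{m-1}}\,\psi,
\]
where $J_1\le\dots\le J_m$ are the riggings in $\rc(p)$ with node $a$ and
length $\ell$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:action}, $\ket x$ is the image of a highest state under
$\psi$ exactly when $(a,\ell,0)\in x$, and under $\tau$ exactly when
$(a,\ell,0)\notin x$. It is fixed by $\tau$ exactly when $x$ has no string with
node $a$ and length $\ell$.
\end{proof}

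Only finitely many $\ell$ need be examined, since the weight determines the total
length at each node. On the side of rigged configurations, this dichotomy is the
familiar Pascal recursion for the fermionic formula \cite{HKOTY}.

\section{Necessity of the ordering}\label{sec:order}
The obstruction comes from the fact that a vertex operator changes only a bounded
initial part of a path.

\begin{lemma}\label{lem:local}
For every vertex operator $F$ there is a shape $S$ with the following property.
Suppose that the shape of $w$ contains all factors of $S$, with multiplicity, and
that $F[w]$ is defined. Then there is a path $w'$ such that
$F[w\ot p]=[w'\ot p]$ for all paths $p$.
\end{lemma}
\begin{proof}
Let $S$ be the tensor product of the shapes of the paths $v$, one for each
occurrence of an inverse $X_v^{-1}$ in $F$. We use induction on the number of
steps of $F$. If the first step is $X_v$, replace $w$ by $v\ot w$.
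If it is $X_v^{-1}$, write $w\simeq v'\ot w_1$, where $v'$ has the shape of $v$.
Since $X_v^{-1}[w]$ is defined, Lemma \ref{lem:cancel} gives $v'=v$.
Hence $X_v^{-1}[w\ot p]=[w_1\ot p]$ for all $p$, and we replace $w$ by $w_1$.
In both cases the hypothesis holds for the remaining steps.
\end{proof}

\begin{proposition}\label{prop:nogo}
Let $0\le J<J'$, and let $x_m$ consist of $m$ copies of $(a,\ell,J)$.
No vertex operator $F$ satisfies
$F\ket{x_m}=\ket{x_m\cup\{(a,\ell,J')\}}$ for all $m\ge0$.
\end{proposition}
\begin{proof}
Suppose that $F$ does, and take $S$ as in Lemma \ref{lem:local}. Put
\[
m=P^{(a)}_\ell(u_S),\qquad B=(B^{a,1})^{\ot J}\ot S^{\ot K_{aa}\ell}.
\]
With respect to $B$ we have
$P^{(a)}_\ell(x_m)=J+K_{aa}\ell m-K_{aa}\ell m=J$.
So $x_m\in\RC(B)$. Let $w=\phi(x_m)\in B$.
Theorem \ref{th:product} gives $[w\ot z_{a,\ell}]=\ket{x_{m+1}}$.
By Lemma \ref{lem:local} there is a path $w'$ with
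\[
[w']=\ket{x_m\cup\{(a,\ell,J')\}},\qquad
[w'\ot z_{a,\ell}]=\ket{x_{m+1}\cup\{(a,\ell,J')\}}.
\]
The first equation shows that $w'$ is highest and that $P^{(a)}_\ell(w')\ge J'$.
By Theorem \ref{th:product}, appending $z_{a,\ell}$ to $w'$ adds a string with
rigging $P^{(a)}_\ell(w')$. The second equation says that this rigging is $J$.
This contradicts $J<J'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:order}]
If (b) holds, take $F_\sigma=\Psi_\sigma$ and use Theorem \ref{th:main}.
Suppose that (a) holds and that $(a,\ell,J+1)\prec(a,\ell,J)$ for some
$a,\ell,J$. Apply (a) to $x_m$ and to $x_m\cup\{(a,\ell,J+1)\}$, which are rigged
configurations for large enough shapes.
It follows that $F_{(a,\ell,J+1)}$ has the property excluded by
Proposition \ref{prop:nogo}.
\end{proof}

\begin{remark}
The inverses in the definition of $\Psi_\sigma$ are needed as well.
Suppose that (a) holds with $F_\sigma=X_w$ for a string $\sigma=(a,\ell,J)$ with
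$J>0$. Then $w$ is highest and $\rc(w)=\{\sigma\}$.
The riggings of $w\ot w$ are $J$ and $J+P^{(a)}_\ell(w)\ge2J$, whereas (a)
requires both to be $J$.
\end{remark}

\section{Proof of Theorem \ref{th:product}}\label{sec:proof}
We show that the algorithm for $x*y$ removes $B'$ just as the algorithm for $y$
does, without touching the strings of $x$.
In Steps 1--4 the type is $A^{(1)}_n$ or $D^{(1)}_n$.

\medskip
\noindent\textbf{Step 1.}
The \emph{corigging} of a string is its vacancy number minus its rigging.
By (\ref{eq:add}), the strings of $x*y$ have the following properties.
\begin{enumerate}
\item[(i)] A string coming from $y$ has the same corigging as in $y$.
\item[(ii)] A string $(a,j,J)$ coming from $x$ has corigging at least
$P^{(a)}_j(y)$.
\end{enumerate}
Consider an operation that changes the last factors of $B'$ and adds singular
strings with prescribed nodes and lengths. If it sends $y$ to $\tilde y$, then by
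(\ref{eq:add}) it sends $x*y$ to $x*\tilde y$.
This covers (I), (II) and the two replacements in (IV).
The doubling map $D$ in (IV) satisfies $P^{(a)}_{2j}(Dx)=2P^{(a)}_j(x)$, so
$D(x*y)=Dx*Dy$.

\medskip
\noindent\textbf{Step 2.}
Suppose that $B'$ ends with $B^{1,1}$, and apply (III) to $y$.
Let $b_0,\dots,b_m$ be the letters visited. Let $a_1,\dots,a_m$ and
$j_1\le\dots\le j_m$ be the nodes and lengths of the selected strings.
Put $j_0=1$ and $j_{m+1}=\infty$. We claim that, for $0\le k\le m$,
\begin{equation}\label{eq:key}
f_ab_k\ne0\ \text{ and }\ j_k\le j<j_{k+1}
\quad\Longrightarrow\quad P^{(a)}_j(y)\ge1 .
\end{equation}
Shortening the $i$th selected string lowers $\min(j,j_i)$ by one if $j_i\le j$,
and leaves it unchanged otherwise. For $j_k\le j<j_{k+1}$, the first case occurs
exactly when $i\le k$. The deleted factor contributed $\delta_{a1}$ to the
vacancy number. Therefore
\[
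P^{(a)}_j(\delta(y))=P^{(a)}_j(y)-\delta_{a1}+\sum_{i\le k}K_{a,a_i}
=P^{(a)}_j(y)-\langle\alpha_a^\vee,\wt\,b_k\rangle .
\]
The vector representation is minuscule in types $A$ and $D$, so $f_ab_k\ne0$
implies $\langle\alpha_a^\vee,\wt\,b_k\rangle=1$.
The left side is nonnegative by Lemma \ref{lem:nonneg}, because $\delta(y)$ is a
rigged configuration. This proves (\ref{eq:key}).

\medskip
\noindent\textbf{Step 3.}
Now apply (III) to $x*y$. Suppose that the first $k$ selections are the same as
for $y$. By (i), the candidates for the next selection that come from $y$ are the
same as before. By (ii) and (\ref{eq:key}), no string $(a,j,J)$ coming from $x$
with $f_ab_k\ne0$ and $j_k\le j<j_{k+1}$ is singular.
If $k<m$, the string selected for $y$ is thus still a shortest candidate, and we
may select it. If $k=m$, there is no candidate.
So the output letter is $b_m$ in both cases.

The unselected strings keep their riggings. The selected ones become singular,
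and by (i) this means the same in $x*\delta(y)$ as in $\delta(y)$. Hence
\[
\delta(x*y)=x*\delta(y).
\]

\medskip
\noindent\textbf{Step 4.}
By Steps 1 and 3, each of (I)--(IV) commutes with $y\mapsto x*y$ and outputs the
same letters for $x*y$ as for $y$. For (IV) we apply these steps with $Dx$ in
place of $x$ and then undo the doubling.
Thus the factors of $\phi(x*y)$ lying in $B'$ form the path $\phi(y)$.
When all of $B'$ has been removed, what remains is $x*\emptyset=x$ with shape
$B$, and this gives $\phi(x)$.
The theorem follows for types $A^{(1)}_n$ and $D^{(1)}_n$.

\medskip
\noindent\textbf{Step 5.}
For the other types, the first identity in (\ref{eq:emb}) gives
$\emb(x*y)=\emb(x)*\emb(y)$. By the second identity and Step 4,
\[
\emb(\phi(x*y))=\hat\phi(\emb\,x)\ot\hat\phi(\emb\,y)
=\emb(\phi(x)\ot\phi(y)).
\]
Since $\emb$ is injective, $\phi(x*y)=\phi(x)\ot\phi(y)$.
This proves Theorem \ref{th:product}, and with it Theorems \ref{th:main},
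\ref{th:single} and \ref{th:order}. \qed

\begin{thebibliography}{99}
\bibitem{GLS} N. Gromov, F. Levkovich-Maslyuk and G. Sizov,
New construction of eigenstates and separation of variables for $SU(N)$ quantum
spin chains, J. High Energy Phys. 09 (2017) 111.

\bibitem{HKOTT} G. Hatayama, A. Kuniba, M. Okado, T. Takagi and Z. Tsuboi,
Paths, crystals and fermionic formulae, Prog. Math. Phys. 23 (2002) 205--272.

\bibitem{HKOTY} G. Hatayama, A. Kuniba, M. Okado, T. Takagi and Y. Yamada,
Remarks on fermionic formula, Contemp. Math. 248 (1999) 243--291.

\bibitem{KKR} S. V. Kerov, A. N. Kirillov and N. Yu. Reshetikhin,
Combinatorics, the Bethe ansatz and representations of the symmetric group,
J. Soviet Math. 41 (1988) 916--924.

\bibitem{KR} A. N. Kirillov and N. Yu. Reshetikhin,
The Bethe ansatz and the combinatorics of Young tableaux,
J. Soviet Math. 41 (1988) 925--955.

\bibitem{KSS} A. N. Kirillov, A. Schilling and M. Shimozono,
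A bijection between Littlewood--Richardson tableaux and rigged configurations,
Selecta Math. (N.S.) 8 (2002) 67--135, arXiv:math/9901037.

\bibitem{KOSTY} A. Kuniba, M. Okado, R. Sakamoto, T. Takagi and Y. Yamada,
Crystal interpretation of Kerov--Kirillov--Reshetikhin bijection,
Nucl. Phys. B 740 (2006) 299--327, arXiv:math/0601630.

\bibitem{KSY} A. Kuniba, R. Sakamoto and Y. Yamada,
Tau functions in combinatorial Bethe ansatz,
Nucl. Phys. B 786 (2007) 207--266, arXiv:math/0610505.

\bibitem{LS} X. Liu and T. Scrimshaw,
A uniform approach to soliton cellular automata using rigged configurations,
Ann. Henri Poincar\'e 20 (2019) 1175--1215, arXiv:1706.02443.

\bibitem{OSSS} M. Okado, R. Sakamoto, A. Schilling and T. Scrimshaw,
Type $D_n^{(1)}$ rigged configuration bijection,
J. Algebraic Combin. 46 (2017) 341--401, arXiv:1603.08121.

\bibitem{OSS} M. Okado, A. Schilling and T. Scrimshaw,
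Rigged configuration bijection and proof of the $X=M$ conjecture for
nonexceptional affine types, J. Algebra 516 (2018) 1--37, arXiv:1707.04876.

\bibitem{Sa} R. Sakamoto,
Crystal interpretation of Kerov--Kirillov--Reshetikhin bijection II.
Proof for $\mathfrak{sl}_n$ case,
J. Algebraic Combin. 27 (2008) 55--98, arXiv:math/0601697.

\bibitem{Sa2} R. Sakamoto,
Kirillov--Schilling--Shimozono bijection as energy functions of crystals,
Int. Math. Res. Not. (2009) 579--614, arXiv:0711.4185.

\bibitem{Sch} A. Schilling,
A bijection between type $D_n^{(1)}$ crystals and rigged configurations,
J. Algebra 285 (2005) 292--334, arXiv:math/0406248.
\end{thebibliography}

\end{document}
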